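\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{Induced subgraphs and vertex-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-vertex-critical if it has chromatic number $k$ and all its proper induced subgraphs have smaller chromatic number. Chudnovsky, Goedgebeur, Schaudt and Zhong found the graphs $H$ for which there are finitely many $4$-vertex-critical $H$-free graphs. For $k\geq 5$, the case $H=P_4+\ell P_1$ was left open.

We settle this case: for $k\geq5$, there are finitely many $k$-vertex-critical $H$-free graphs if and only if $H$ is an induced subgraph of $P_4+\ell P_1$ for some $\ell$. We also determine all graphs $H$ such that, for every $k$, there are finitely many $k$-vertex-critical $(P_5,H)$-free graphs. This answers a question that K.~Cameron, Goedgebeur, Huang and Shi asked for graphs $H$ on five vertices. Both dichotomies come from a characterization of the hereditary classes with finitely many minimal obstructions to list coloring.
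\end{abstract}

\section{Introduction}

A graph fails to be $(k-1)$-colorable exactly when it has a $k$-vertex-critical induced subgraph. The $k$-vertex-critical graphs form an antichain for the induced subgraph relation. If a hereditary class contains only finitely many of them, then its non-$(k-1)$-colorable members have certificates of bounded size, which can be found in polynomial time. It is therefore natural to ask in which classes this antichain is finite.

For one forbidden induced subgraph $H$ and $k=4$, the answer is due to Chudnovsky, Goedgebeur, Schaudt and Zhong~\cite{CGSZ}: $H$ must be an induced subgraph of $P_6$, of $2P_3$, or of $P_4+\ell P_1$ for some $\ell$. For $k\geq5$, Ho\`ang et al.~\cite{HMRSV} constructed infinitely many $k$-vertex-critical $2P_2$-free graphs, which leaves only the induced subgraphs of $P_4+\ell P_1$. Finiteness was proved for $P_2+\ell P_1$ in~\cite{CHS} and for $P_3+\ell P_1$ in~\cite{ACHS}. For $P_4+\ell P_1$ we know only of results under additional restrictions, even when $\ell=1$; see for instance~\cite{BC}.

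A second line of work concerns $(P_5,H)$-free graphs. K.~Cameron, Goedgebeur, Huang and Shi~\cite{CGHS} treated all graphs $H$ on four vertices and asked about five. Since then these graphs have been studied one or two at a time. For example, finiteness holds for the house~\cite{DHHMMP}, the gem~\cite{CGH} and the dart~\cite{XJGH}, and fails for $C_5$~\cite{CH}. It also holds for all complete bipartite graphs~\cite{KP}. To our knowledge the question has remained open, in particular for $C_4+P_1$, the $4$-wheel and $K_5-e$.

We solve both problems. Our approach resembles the one by which B\l{}asiok, Kami\'nski, Raymond and Trunck~\cite{BKRT} obtained a dichotomy for well-quasi-ordering by induced minors. They discard most graphs $H$ with a few explicit antichains. For the gem, they delete a few vertices, record the lost adjacencies in labels, and conclude with the well-quasi-ordering of labeled cographs. Here the labels are lists of colors, and the deletion step is iterated, with the critical graph itself indicating the next vertex to delete. The deleted vertices form a special kind of path, and we show that such paths cannot be long. These paths are a variant of the propagation paths used in~\cite{CGSZ} for lists of size two. The branching on the color of a vertex is also close to an argument of~\cite{CGSZ}, and the way the path grows recalls Gy\'arf\'as' path argument~\cite{Gya}.

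One infinite graph appears in our results. Let $R$ be the graph on $\{0,1,2,\dots\}$ in which $s<t$ are adjacent when
\[
t-s=1\qquad\text{or}\qquad t-s\equiv 2,3 \pmod 4 .
\]
We write $R_n$ for its subgraph induced by $\{0,\dots,n-1\}$. The residues modulo $4$ give a proper coloring of $R$.

\section{Induced subgraphs and vertex-critical graphs}

We prove two dichotomies.

\begin{theorem}[First Dichotomy Theorem]\label{t:one}
Let $H$ be a graph and $k\geq5$. There are finitely many $k$-vertex-critical $H$-free graphs iff $H$ is an induced subgraph of $P_4+\ell P_1$ for some $\ell$.
\end{theorem}

\begin{theorem}[Second Dichotomy Theorem]\label{t:two}
For every graph $H$, the following are equivalent:
\begin{enumerate}[(i)]
\item for every $k$, there are finitely many $k$-vertex-critical $(P_5,H)$-free graphs;
\item for every $k$, there are finitely many $k$-vertex-critical $(2P_2,H)$-free graphs;
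\item $H$ is an induced subgraph of $R$, and $\overline H$ is a unit interval graph.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:five}
A graph $H$ on five vertices satisfies these conditions iff it is neither $C_5$ nor $K_5$ and has no induced $2P_2$ or $K_3+P_1$.
\end{corollary}

\paragraph{Classes with finitely many obstructions.}
The finiteness statements hold more generally for list coloring. A \emph{$k$-obstruction} is a pair $(G,L)$, where $L$ assigns to every vertex of $G$ a subset of $[k]=\{1,\dots,k\}$, such that $G$ has no proper coloring from these lists but each of its proper induced subgraphs has one. A $(k+1)$-vertex-critical graph with all lists equal to $[k]$ is a $k$-obstruction.

A \emph{$k$-propagation path} in a graph is a sequence $x_1,\dots,x_n$ of distinct vertices, with colors $\alpha_1,\dots,\alpha_n\in[k]$, such that
\begin{enumerate}[(P1)]
\item $x_s$ is adjacent to $x_{s+1}$ for every $s<n$;
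\item if $r<s$ and $\alpha_r=\alpha_s$, then $x_r$ is adjacent neither to $x_s$ nor (when $s<n$) to $x_{s+1}$.
\end{enumerate}
The path need not be induced. A class of graphs is \emph{short} if, for every $k$, the $k$-propagation paths in its members have bounded length.

\begin{theorem}\label{t:char}
A hereditary class contains finitely many $k$-obstructions for every $k$ iff it is short.
\end{theorem}

\begin{theorem}\label{t:p4}
For every $\ell$, the class of $(P_4+\ell P_1)$-free graphs is short.
\end{theorem}

\begin{theorem}\label{t:p5}
If $H$ is an induced subgraph of $R$ and $\overline H$ is a unit interval graph, then the class of $(P_5,H)$-free graphs is short.
\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{s:prel} fixes the notation and Section~\ref{s:anti} describes the infinite antichains. In Section~\ref{s:dich} we deduce the two dichotomies from Theorems~\ref{t:char}, \ref{t:p4} and~\ref{t:p5}. These three theorems are then proved in Sections~\ref{s:char}, \ref{s:p4} and~\ref{s:p5}. Section~\ref{s:end} contains some remarks and questions.

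\section{Preliminaries}\label{s:prel}

\subsection{Graphs and labels}

Apart from $R$, all graphs are finite and simple. We write $u\sim v$ when $u$ and $v$ are adjacent. A class is \emph{hereditary} if it is closed under induced subgraphs, and a graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. We write $+$ for disjoint union, $\overline H$ for the complement of $H$ and $\omega(H)$ for its clique number. Two vertex sets are \emph{complete} (resp.\ \emph{anticomplete}) if all (resp.\ none) of the edges between them are present.

The graph $\overline H$ is a \emph{unit interval graph} if there is an injection $\xi\colon V(H)\to\mathbb R$ such that $u\sim v$ in $H$ iff $|\xi(u)-\xi(v)|>1$. By~\cite{Rob}, a graph on at most five vertices is a unit interval graph iff it has no induced claw, $C_4$ or $C_5$.

A \emph{cograph} is a $P_4$-free graph. As in~\cite{BKRT}, we use the labeled version of a theorem of Damaschke~\cite{Dam}.

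\begin{proposition}[\cite{AL}]\label{p:cographs}
In every infinite sequence of cographs with vertex labels from a fixed finite set, some graph has a label-preserving induced embedding into a later one.
\end{proposition}

\subsection{Windows}

A \emph{window} of a propagation path is an interval of consecutive vertices. It is again a propagation path. Consider disjoint windows $X^1,\dots,X^N$, in this order along the path, each with $m$ vertices. The elements of $[m]$ are called \emph{positions}, and $p^i$ denotes the $p$-th vertex of $X^i$. The family is \emph{homogeneous} if, for all positions $p$ and $q$,
\begin{itemize}
\item the color of $p^i$ does not depend on $i$;
\item whether $p^i\sim q^i$ does not depend on $i$; and
\item whether $p^i\sim q^j$ is the same for all $i<j$.
\end{itemize}
Cutting a path into windows and applying Ramsey's theorem to pairs of windows gives the following.

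\begin{lemma}\label{l:ramsey}
For all $k,m,N$, every sufficiently long $k$-propagation path has a homogeneous family of $N$ windows with $m$ vertices each.
\end{lemma}

In a homogeneous family, $p$ and $q$ are \emph{linked} if $p^i\sim q^i$. We describe adjacency between different windows by writing
\begin{align*}
p\bowtie q &\quad\text{if } p^i\sim q^j \text{ for all } i\neq j,\\
p\parallel q &\quad\text{if } p^i\not\sim q^j \text{ for all } i\neq j,\\
p\to q &\quad\text{if, for } i\neq j,\text{ we have } p^i\sim q^j \text{ exactly when } i>j.
\end{align*}
Exactly one of $p\bowtie q$, $p\parallel q$, $p\to q$ and $q\to p$ holds. We call it the \emph{relation} between $p$ and $q$. By (P1), consecutive positions are linked. By (P2),
\begin{equation}\label{e:basic}
p\parallel p\ \text{ for all } p,\qquad\text{and}\qquad p\parallel p+1\ \text{ or }\ p\to p+1\ \text{ for all } p<m.
\end{equation}

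The next lemma restates a standard way of embedding unit interval graphs in layers (see~\cite{Loz}).

\begin{lemma}\label{l:unit}
Let $\overline H$ be a unit interval graph with $\omega(H)\leq t$. Suppose that a homogeneous family of $N\geq|V(H)|$ windows has positions $p_1\to p_2\to\dots\to p_t$ with $p_r\bowtie p_{r'}$ whenever $r'\geq r+2$. Then the union of the windows contains an induced copy of $H$.
\end{lemma}

\begin{proof}
Take $\xi$ as above. Partition $V(H)$ into $Q_1,Q_2,\dots$ from left to right: $Q_r$ consists of the remaining vertices at distance at most $1$ from the leftmost remaining vertex. The leftmost vertices of the parts form a clique of $H$, so there are at most $t$ parts. Each part is independent, and $Q_r$ is complete to $Q_{r'}$ for $r'\geq r+2$.

We choose distinct reals $\tau(v)$, part by part, such that $\tau$ decreases with $\xi$ on each part and
\[
u\sim w\iff \tau(u)>\tau(w)\qquad(u\in Q_r,\ w\in Q_{r+1}).
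\]
This is possible because the neighbors of $w$ in $Q_r$ are the vertices $u$ with $\xi(u)<\xi(w)-1$. They carry the largest values of $\tau$ on $Q_r$, and they form a set that grows with $\xi(w)$. Now replace the values of $\tau$ by their ranks and map $v\in Q_r$ to $p_r^{\tau(v)}$.
\end{proof}

\section{Antichains of critical graphs}\label{s:anti}

The families in this section are known. We include the short proofs.

For $p\geq4$ and $q\geq2$, the \emph{circular clique} $C(p,q)$ has vertex set $\Z_{pq+1}$, and two vertices are adjacent when their cyclic distance is at least $q$. These graphs appear, in other coordinates, in~\cite{HMRSV} and~\cite{CH}.

\begin{lemma}\label{l:circ}
Let $p\geq4$ and $q\geq2$.
\begin{enumerate}[(a)]
\item $C(p,q)$ is $(p+1)$-vertex-critical and $2P_2$-free.
\item Deleting any vertex of $C(4,q)$ gives $R_{4q}$.
\item If $H$ is an induced subgraph of $C(p,q)$ with at most $p$ vertices, then $\overline H$ is a unit interval graph.
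\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=pq+1$.

(a) An independent set containing $0$ lies in $[-(q-1),q-1]$, where cyclic and ordinary distances agree. So independent sets have at most $q$ vertices, and $p$ colors do not suffice. After deleting a vertex, we can split the rest into $p$ arcs of $q$ vertices, and these arcs are independent.

An induced $2P_2$ is an induced $4$-cycle of the complement. Its four steps are represented by integers of absolute value less than $q$. Their sum is a multiple of $n$, hence zero, so the cycle lifts to $\Z$. The two neighbors on the cycle of its smallest vertex are then at distance less than $q$. This gives a chord, a contradiction.

(b) The map $s\mapsto sq$ sends $\{0,\dots,4q-1\}$ bijectively onto all vertices but one. A difference $4j+\rho$, with $0\leq j<q$ and $0\leq\rho\leq3$, is sent to $\rho q-j$. The corresponding cyclic distance is at least $q$ iff $\rho\in\{2,3\}$ or $(\rho,j)=(1,0)$. This is the adjacency of $R$. The claim follows by vertex-transitivity.

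(c) Some gap between cyclically consecutive vertices of $H$ has length at least $q$. Cut the cycle there. The vertices of $H$ become integers that are adjacent iff they differ by more than $q-\frac12$, and it remains to rescale.
\end{proof}

\begin{lemma}\label{l:neg}
Let $k\geq5$. If $H$ contains a cycle, an induced claw or an induced $2P_2$, then there are infinitely many $k$-vertex-critical $H$-free graphs.
\end{lemma}

\begin{proof}
There are graphs of chromatic number at least $k$ and arbitrarily large girth~\cite{Erd}. Their $k$-vertex-critical induced subgraphs settle the case of a cycle. For $2P_2$, use the graphs $C(k-1,q)$.

For the claw, let $n=(k-1)j+1$ with $j\geq2$, and join two elements of $\Z_n$ when their cyclic distance is at most $k-2$. Every neighborhood is the union of two cliques, so this graph is claw-free. Its independent sets have at most $j$ vertices, so it is not $(k-1)$-colorable. After deleting $0$, the residues of $1,\dots,n-1$ modulo $k-1$ give a proper coloring. By symmetry the graph is $k$-vertex-critical.
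\end{proof}

\section{The dichotomy theorems}\label{s:dich}

In this section we assume Theorems~\ref{t:char}, \ref{t:p4} and~\ref{t:p5}.

\begin{proof}[Proof of Theorem~\ref{t:one}]
If $H$ is an induced subgraph of $P_4+\ell P_1$, then finiteness follows from Theorems~\ref{t:char} and~\ref{t:p4}. Conversely, assume finiteness. By Lemma~\ref{l:neg}, $H$ is a disjoint union of paths with no induced $2P_2$. So at most one component of $H$ has an edge, and this component has at most four vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Theorems~\ref{t:char} and~\ref{t:p5} show that (iii) implies (i). As $2P_2$-free graphs are $P_5$-free, (i) implies (ii).

Assume (ii). By Lemma~\ref{l:circ}(a), for each $p\geq4$ the graph $C(p,q)$ contains an induced $H$ for all large $q$. Taking $p=4$, we see from Lemma~\ref{l:circ}(b) that $H$ is an induced subgraph of $R$. Taking $p\geq|V(H)|$, we see from Lemma~\ref{l:circ}(c) that $\overline H$ is a unit interval graph.
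\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:five}]
The graph $\overline H$ is a unit interval graph iff $H$ has no induced $K_3+P_1$, $2P_2$ or $C_5$. Assume this. As $R$ is $4$-colorable, it does not contain $K_5$. We show that it contains $H$ in all other cases.

Colored by residues modulo $4$, each $R_n$ is a $4$-propagation path. The windows $\{4i,4i+1,4i+2\}$ form a homogeneous family with $1\to2\to3$ and $1\bowtie3$. So if $\omega(H)\leq3$, we are done by Lemma~\ref{l:unit}. If $\omega(H)=4$, then $H$ is $K_4$ plus a vertex of degree three or two. These two graphs are induced in $R$ by $\{0,1,2,3,4\}$ and $\{0,1,2,3,5\}$.
\end{proof}

\section{From obstructions to propagation paths}\label{s:char}

This section proves Theorem~\ref{t:char}. The first lemma deletes vertices one at a time and keeps track of their adjacencies in the lists.

\begin{lemma}\label{l:grow}
Every $k$-obstruction with at least $(k+1)^n$ vertices contains a $k$-propagation path with $n$ vertices.
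\end{lemma}

\begin{proof}
Let $(G_1,L_1)$ be the obstruction and let $x_1$ be any of its vertices. Suppose that $s\leq n$ and that we have a $k$-obstruction $(G_s,L_s)$ with at least $(k+1)^{n-s+1}$ vertices, and a vertex $x_s$ of $G_s$. As $G_s$ has more than one vertex, no list is empty.

For $\alpha\in L_s(x_s)$, define lists $L^\alpha$ on $G_s-x_s$ by removing $\alpha$ from the lists of the neighbors of $x_s$. The graph $G_s-x_s$ has no coloring from $L^\alpha$, so it has an induced subgraph $G^\alpha$ such that $(G^\alpha,L^\alpha)$ is a $k$-obstruction. The subgraph induced by $x_s$ and all the graphs $G^\alpha$ has no coloring from $L_s$, whichever color $x_s$ takes. By minimality it is the whole of $G_s$. Hence for some $\alpha_s\in L_s(x_s)$,
\[
|V(G^{\alpha_s})|\geq\frac{|V(G_s)|-1}{k}\geq(k+1)^{n-s}.
\]
Put $(G_{s+1},L_{s+1})=(G^{\alpha_s},L^{\alpha_s})$. Being a proper induced subgraph of $G_s$, the graph $G_{s+1}$ has a coloring from $L_s$. So it has a vertex $x_{s+1}$ whose list has changed. This means that $x_{s+1}\sim x_s$ and $\alpha_s\in L_s(x_{s+1})$.

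The vertices $x_1,\dots,x_n$ are distinct and satisfy (P1). Let $r<s$ with $\alpha_r=\alpha_s$. This color belongs to both $L_s(x_s)$ and $L_s(x_{s+1})$. At step $r$ it was removed from the lists of all neighbors of $x_r$, and lists never grow. So neither $x_s$ nor $x_{s+1}$ is adjacent to $x_r$, which proves (P2).
\end{proof}

\begin{lemma}\label{l:conv}
The graph induced by a $k$-propagation path with $n\geq2$ vertices is a $k^2$-obstruction for a suitable choice of lists.
\end{lemma}

\begin{proof}
For $s<n$ let $\gamma_s=(\alpha_s,\alpha_{s+1})$. Give $x_1$ the list $\{\gamma_1\}$, give $x_n$ the list $\{\gamma_{n-1}\}$, and give every other $x_s$ the list $\{\gamma_{s-1},\gamma_s\}$. In a proper coloring, $x_s$ receives $\gamma_s$ for $s=1,\dots,n-1$ in turn, and no color is left for $x_n$.

Now delete $x_t$, and color $x_s$ with $\gamma_s$ if $s<t$ and with $\gamma_{s-1}$ if $s>t$. Suppose that $x_r$ and $x_s$ get the same color, where $r<s$. If they lie on the same side of $x_t$, then $\alpha_r=\alpha_s$. Otherwise $r<s-1$ and $\alpha_r=\alpha_{s-1}$. In both cases $x_r\not\sim x_s$ by (P2).
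\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
If the class is short, Lemma~\ref{l:grow} bounds the order of its $k$-obstructions for each $k$. Otherwise Lemma~\ref{l:conv} gives, for some $k$, arbitrarily large $k^2$-obstructions in the class.
\end{proof}

\section{Graphs not containing \texorpdfstring{$P_4+\ell P_1$}{P4+lP1}}\label{s:p4}

We first treat cographs, and then reduce Theorem~\ref{t:p4} to this case.

\begin{lemma}\label{l:cographs}
The class of cographs is short.
\end{lemma}

\begin{proof}
Suppose that there are $k$-propagation paths of strictly increasing lengths that induce cographs. In each of them, label $x_s$ with $(\alpha_{s-1},\alpha_s)$, where $\alpha_0=0$, and add a mark to the label of the last vertex. By Proposition~\ref{p:cographs}, one path $x_1,\dots,x_n$ embeds in a longer one $x'_1,\dots,x'_{n'}$, with colors $\alpha'_s$, by a label-preserving map $x_s\mapsto x'_{\varphi(s)}$.

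The labels force $\varphi(1)=1$ and $\varphi(n)=n'$. For $s<n$ we have $\alpha'_{\varphi(s+1)-1}=\alpha_s=\alpha'_{\varphi(s)}$ and $x'_{\varphi(s)}\sim x'_{\varphi(s+1)}$. By (P2), $\varphi(s+1)\leq\varphi(s)+1$. Hence $n'\leq n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:p4}]
Fix $k$. By Lemma~\ref{l:cographs}, there is $m$ such that every $k$-propagation path with $m$ vertices contains an induced $P_4$. By Lemma~\ref{l:ramsey}, it suffices to show that a $(P_4+\ell P_1)$-free graph has no homogeneous family of $\ell+4$ windows with $m$ vertices. Suppose that it has one.

If $p\to q$, then $p^2q^1p^4q^3$ is an induced path, and together with $q^5,\dots,q^{\ell+4}$ it induces $P_4+\ell P_1$. So the relation between any two positions is $\bowtie$ or $\parallel$. By~\eqref{e:basic}, it is $\parallel$ for consecutive positions.

Let $p$ and $q$ be consecutive positions, in either order, and suppose that $z\bowtie p$ and $z\parallel q$. Then $q^2p^2z^1p^3$ is an induced path, and together with $q^4,\dots,q^{\ell+3}$ it induces $P_4+\ell P_1$. So every position $z$ has the same relation with any two consecutive positions. Since $z\parallel z$, we get $z\parallel p$ for all $z$ and $p$.

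Thus the windows are pairwise anticomplete. An induced $P_4$ in $X^1$ and one vertex from each of $\ell$ other windows induce $P_4+\ell P_1$, a contradiction.
\end{proof}

\section{Graphs not containing \texorpdfstring{$P_5$}{P5}}\label{s:p5}

Throughout this section, $H$ is an induced subgraph of $R$ such that $\overline H$ is a unit interval graph. In particular $\omega(H)\leq4$. All graphs considered are $(P_5,H)$-free, and all homogeneous families have at least $\max(5,|V(H)|)$ windows.

The proof of Theorem~\ref{t:p5} has three steps. We first determine how the arrows between positions compose. We then show that a long propagation path yields one that winds around four vertex sets. Finally we find a long initial segment of $R$ in such a path.

\subsection{Relations between positions}

\begin{lemma}\label{l:twin}
If $p$ and $q$ are linked and $p\parallel q$, then every position $z$ has the same relation with $p$ as with $q$.
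\end{lemma}

\begin{proof}
Otherwise, up to exchanging $p$ and $q$, some $v\in\{z^1,z^5\}$ is adjacent to $p^2$ and $p^3$ but not to $q^2$ and $q^3$. Then $q^2p^2vp^3q^3$ is an induced $P_5$.
\end{proof}

\begin{lemma}\label{l:two}
If $a\to b\to c$, then $a\bowtie c$, and $a$ and $c$ are linked.
\end{lemma}

\begin{proof}
Let $A=\{a^2,a^3,a^4\}$ and $C=\{c^2,c^3,c^4\}$. Both sets are independent. The vertex $b^1$ is complete to $A$ and anticomplete to $C$, and $b^5$ is complete to $C$ and anticomplete to $A$. Since $b^1a^4b^3c^2b^5$ is not an induced path, we have $a^4\sim c^2$.

Let $u\in A$ and $w\in C$ be adjacent. If some $u'\in A$ is not adjacent to $w$, then $u'b^1uwb^5$ is an induced $P_5$. If some $w'\in C$ is not adjacent to $u$, then $w'b^5wub^1$ is an induced $P_5$. It follows that $A$ is complete to $C$, which gives both conclusions.
\end{proof}

\begin{lemma}\label{l:walk}
Let $p_0\to p_1\to\dots\to p_t$. If $t\equiv1\pmod4$ then $p_0\to p_t$, and if $t\equiv3\pmod4$ then $p_t\to p_0$.
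\end{lemma}

\begin{proof}
We begin with $t=3$, so let $a\to b\to c\to d$. By Lemma~\ref{l:two}, $a\bowtie c$ and $b\bowtie d$. If $a^i\not\sim d^j$ for $i<j$, then $a^1c^4a^3b^2d^5$ is an induced $P_5$. So $a\bowtie d$ or $d\to a$. In the first case Lemma~\ref{l:unit} gives an induced $H$. Hence $d\to a$.

For $t=5$, the previous case gives $p_3\to p_0$ and $p_5\to p_2$. Applying it once more, to $p_5\to p_2\to p_3\to p_0$, gives $p_0\to p_5$. So every walk with at least five arrows can be shortened by four arrows, and the lemma follows by induction.
\end{proof}

\subsection{Finding a cyclic path}

Consider sets $V_\rho$ indexed by $\rho\in\Z_4$. For $v\in V_\rho$, let $N^+(v)$ be its neighborhood in $V_{\rho+1}$. Four disjoint sets $V_\rho$ form a \emph{ring} if, for every $\rho$,
\begin{enumerate}[(C1)]
\item $V_\rho$ is complete to $V_{\rho+2}$;
\item adjacent vertices of $V_\rho$ have the same neighbors in $V_{\rho-1}\cup V_{\rho+1}$;
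\item the sets $N^+(v)$ with $v\in V_\rho$ are totally ordered by inclusion.
\end{enumerate}
A propagation path is \emph{cyclic} if the sets $V_\rho=\{x_s: s\equiv\rho \pmod 4\}$ form a ring, and vertices of the same color lie in the same set. Every window of a cyclic path is cyclic.

\begin{lemma}\label{l:cyclic}
If the class of $(P_5,H)$-free graphs is not short, then for some $K$ it contains arbitrarily long cyclic $K$-propagation paths.
\end{lemma}

\begin{proof}
Let $k$ be least such that the class contains arbitrarily long $k$-propagation paths. There is then $m_0$ such that any $m_0$ consecutive vertices of such a path use all $k$ colors. Let $t\geq4$ be arbitrary. By Lemma~\ref{l:ramsey}, there is a $k$-propagation path with a homogeneous family of windows with $tm_0$ vertices each. We work in the connected graph induced by this path.

A \emph{block} is a maximal interval of positions in which $p\parallel p+1$ for all consecutive members. Let $B_1,B_2,\dots$ be the blocks in order. By Lemma~\ref{l:twin}, the relation between two positions depends only on their blocks. So~\eqref{e:basic} gives $p\parallel q$ when $p$ and $q$ lie in the same block, and $p\to q$ when $p\in B_j$ and $q\in B_{j+1}$.

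\smallskip
\noindent\textit{Step 1: there are at least $t$ blocks.}
The copies $Y$ and $Y'$ of a block in $X^1$ and $X^2$ are connected and anticomplete. Let $z_1\dots z_h$ be the interior of a shortest path from $Y$ to $Y'$. Suppose that $z_1$ is not complete to $Y$ and $z_h$ is not complete to $Y'$. By connectivity, $Y$ has an edge $uu'$ with $z_1\sim u$ and $z_1\not\sim u'$. Similarly $Y'$ has an edge $ww'$ with $z_h\sim w$ and $z_h\not\sim w'$. Then $u'uz_1\dots z_hww'$ is an induced path with at least five vertices, which is impossible.

So some vertex is complete to $Y$ or to $Y'$. By (P2), its color does not occur in that set. Hence every block has fewer than $m_0$ positions.

\smallskip
\noindent\textit{Step 2: the window $X^3$ is a ring.}
Let $U_\rho$ be the union of the blocks $B_j$ with $j\equiv\rho\pmod4$, and let $V_\rho=\{p^3:p\in U_\rho\}$. These sets are nonempty. By Lemma~\ref{l:walk}, $p\to q$ for all $p\in U_\rho$ and $q\in U_{\rho+1}$. By Lemma~\ref{l:two}, any $p\in U_\rho$ and $q\in U_{\rho+2}$ are linked and satisfy $p\bowtie q$. This gives (C1).

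For (C2), let $a,e\in U_\rho$ be linked, and take any $b\in U_{\rho+1}$ and $d\in U_{\rho-1}$. Neither $b^5$ nor $d^1$ is adjacent to $a^3$ or $e^3$. If $d^3$ is adjacent to $a^3$ but not to $e^3$, then $e^3a^3d^3b^5d^1$ is an induced $P_5$. If $b^3$ is adjacent to $a^3$ but not to $e^3$, then $e^3a^3b^3d^1b^5$ is an induced $P_5$. This proves (C2).

If (C3) fails, there are $u,u'\in V_\rho$ and $w,w'\in V_{\rho+1}$ with $u\sim w$, $u'\sim w'$, $u\not\sim w'$ and $u'\not\sim w$. By (C2), $u\not\sim u'$ and $w\not\sim w'$. For $c\in U_{\rho+2}$, the vertex $c^5$ is complete to $V_\rho$ and anticomplete to $V_{\rho+1}$. So $wuc^5u'w'$ is an induced $P_5$, a contradiction.

\smallskip
\noindent\textit{Step 3: one vertex from each block.}
For $j\leq t$, let $v_j$ be the last vertex of the copy of $B_j$ in $X^3$. Give it the color $(\alpha,\,j\bmod4)$, where $\alpha$ is its original color. For $j<t$, let $f_j$ be the successor of $v_j$ on the original path. The vertices $f_j$ and $v_{j+1}$ lie in the copy of $B_{j+1}$, which is connected. By (C2), they have the same neighbors in $V_{j\bmod4}$.

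In particular $v_j\sim v_{j+1}$. If $r<s$ and $v_r$ and $v_s$ have the same new color, then $v_r\not\sim v_s$ by (P2). If moreover $s<t$, then $v_r\not\sim f_s$ by (P2), and hence $v_r\not\sim v_{s+1}$. Conditions (C1)--(C3) pass to subsets. Thus $v_1,\dots,v_t$ is a cyclic $4k$-propagation path.
\end{proof}

\subsection{From a cyclic path to \texorpdfstring{$R$}{R}}

An \emph{arc} of a ring is an edge between $V_\rho$ and $V_{\rho+1}$, directed towards $V_{\rho+1}$.

\begin{lemma}\label{l:geod}
Let $y_0,\dots,y_t$ be a shortest directed path between two vertices of a ring. Then $y_1,\dots,y_{t-1}$ induce $R_{t-1}$.
\end{lemma}

\begin{proof}
By minimality, $y_r\not\sim y_s$ whenever $s-r\equiv1\pmod4$ and $s-r>1$. Now let $1\leq r<s\leq t-1$, and consider the other values of $s-r$ modulo $4$.
\begin{itemize}
\item If $s-r\equiv2$, then $y_r\sim y_s$ by (C1).
\item If $s-r\equiv0$, then $y_{s+1}$ is adjacent to $y_s$ but not to $y_r$. So $y_r\not\sim y_s$ by (C2).
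\item If $s-r\equiv3$, then $y_{s+1}\in N^+(y_s)\setminus N^+(y_{r-1})$. By (C3), $N^+(y_{r-1})\subseteq N^+(y_s)$, so $y_r\sim y_s$.\qedhere
\end{itemize}
\end{proof}

A long cyclic path might still have many shortcuts along arcs. The proof below rules this out.

\begin{proof}[Proof of Theorem~\ref{t:p5}]
Suppose that the class is not short. Take the least $K$ satisfying the conclusion of Lemma~\ref{l:cyclic}. There is then $m$ such that any $m$ consecutive vertices of a cyclic $K$-propagation path use all $K$ colors. Choose $h\geq1$ such that $H$ is an induced subgraph of $R_h$, and put $N=3h+4$. By Lemma~\ref{l:ramsey}, there is a cyclic $K$-propagation path $x_1,\dots,x_n$ with a homogeneous family of $N$ windows with $m+1$ vertices each.

Let $p\leq m$ and $i<j$. The vertices $p^i$ and $p^j$ have the same color, so they lie in the same set of the ring. By (P2), $(p+1)^j\in N^+(p^j)\setminus N^+(p^i)$. By (C3), $N^+(p^i)\subseteq N^+(p^j)$, so $p^j\sim(p+1)^i$. Thus $p\to p+1$. By Lemma~\ref{l:walk},
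\begin{equation}\label{e:arrows}
p\to p'\qquad\text{for all positions with } p'\equiv p+1\pmod4.
\end{equation}

We claim that there is no arc from $x_r$ to $x_s$ when $x_r$ comes before $X^i$ and $x_{s-1}$ comes after $X^{i+1}$. Suppose that there is one. Then $x_r$ and $x_{s-1}$ lie in the same set $V_\rho$. Choose positions $p,q\leq m$ with colors $\alpha_r$ and $\alpha_{s-1}$, respectively. All copies of $p$ and $q$ lie in $V_\rho$, and so $p\equiv q\pmod4$. By (P2) and by~\eqref{e:arrows}, respectively,
\[
(p+1)^i\in N^+(p^i)\setminus N^+(x_r)
\qquad\text{and}\qquad
(q+1)^{i+1}\in N^+(q^{i+1})\setminus N^+(p^i).
\]
Hence (C3) gives
\[
x_s\in N^+(x_r)\subseteq N^+(p^i)\subseteq N^+(q^{i+1}).
\]
But $q^{i+1}$ precedes $x_{s-1}$ and has the same color, so $q^{i+1}\not\sim x_s$ by (P2). This proves the claim.

Let $\lambda(s)$ be the number of windows of the family that start at or before $x_s$. If $\lambda(s)\geq\lambda(r)+4$, then the claim applies with $i=\lambda(r)+1$. So $\lambda$ increases by at most $3$ along each arc. We have $\lambda(1)\leq1$ and $\lambda(n)=N$, and $x_1,\dots,x_n$ is a directed path of the ring. A shortest directed path from $x_1$ to $x_n$ therefore exists and has at least $(N-1)/3=h+1$ arcs. By Lemma~\ref{l:geod}, the graph contains an induced $R_h$, and hence an induced $H$. This contradiction completes the proof.
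\end{proof}

\section{Concluding remarks}\label{s:end}

Together with~\cite{CGSZ}, Theorem~\ref{t:one} determines for every $k\geq4$ and every graph $H$ whether there are finitely many $k$-vertex-critical $H$-free graphs. The list version is settled as well. For $k\geq4$, Theorems~\ref{t:one}, \ref{t:char} and~\ref{t:p4} show that there are finitely many $H$-free $k$-obstructions iff $H$ is an induced subgraph of some $P_4+\ell P_1$.

Lemma~\ref{l:grow} also holds for list homomorphisms to a fixed loopless graph $\Gamma$ on $[k]$. In its proof, remove from the lists of the neighbors of $x_s$ all colors that are not adjacent to $\alpha$ in $\Gamma$. Both $L_s(x_s)$ and $L_s(x_{s+1})$ then contain a color not adjacent to $\alpha_s$, and (P2) follows as before. So every short hereditary class has finitely many minimal obstructions to list $\Gamma$-coloring.

Theorem~\ref{t:two} concerns all values of $k$ together. When its conditions fail, it does not list the individual values of $k$ for which finiteness fails, and it would be interesting to find them. Our proofs also give no useful bound on the order of the critical graphs. Finally, the proof of Lemma~\ref{l:cographs} uses only that the embedding preserves labels and edges. Hence a hereditary class is short whenever its finitely labeled members are well-quasi-ordered by the subgraph relation. We do not know whether the converse holds for classes of bounded chromatic number.

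\end{document}
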